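\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\newcommand{\LE}{\mathscr{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sN}{\mathsf{N}}

\begin{document}

\title{Descent polynomials and series-parallel posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wagner proved the Neggers-Stanley real-rootedness conjecture for compatibly labeled series-parallel posets. We prove converses to his theorem. In a class of posets closed under induced subposets and substitution, either all members are series-parallel or the zeros of the descent polynomials are dense in $\mathbb C$. The zeros are already dense for naturally labeled trees with five leaves. We determine the posets for which the conjecture survives all substitutions of chains and antichains, and the bounded posets for which it survives all labeled subdivisions. We also show that it fails for some labelings of series-parallel posets, and that the descent number of a tree need not be asymptotically normal.
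\end{abstract}
\maketitle

\section{Introduction}
Let $P$ be a finite poset whose elements are labeled by distinct integers. A cover relation $x\lessdot y$ is \emph{strict} if $x$ has the larger label, and \emph{weak} otherwise. The labeling is \emph{natural} if all covers are weak. Reading the labels turns each linear extension into a word. We write $\LE(P)$ for the set of these words and call
$$
W_P(t)=\sum_{\pi\in\LE(P)}t^{\des\pi}
$$
the \emph{descent polynomial} of $P$. Let $\Omega_P(m)$ count the $P$-partitions with values in $\{0,\dots,m\}$, that is, the order-preserving maps that increase strictly along strict covers. By Stanley's theory \cite{st0},
\begin{equation}\label{eq:F}
F_P(t):=\sum_{m\ge0}\Omega_P(m)t^m=\frac{W_P(t)}{(1-t)^{|P|+1}}.
\end{equation}

Gessel, Lin and Zeng \cite{glz} expressed the diagonal generating functions of the Jacobi-Stirling numbers through the descent polynomials of certain rooted trees. They deduced from a theorem of Brenti \cite{br} that each of these polynomials has only real zeros; see \cite{mw} for their conjecture on sums of them. This property is an instance of the Neggers-Stanley conjecture, which asserts that $W_P$ is always real-rooted. It was made by Neggers \cite{ne} for natural labelings and by Stanley (see \cite{br}) for all labelings. Br\"and\'en \cite{bra} disproved Stanley's version and Stembridge \cite{ste} disproved that of Neggers. This leaves the question of where the conjecture does hold. Recent positive results concern zigzags \cite{al,to}, crowns \cite{cf} and generalized snakes \cite{bj}. The classical structural result is due to Wagner, and to state it we need the following notions.

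\begin{definition}
To \emph{substitute} nonempty posets $P_x$ for the elements $x$ of a poset $Q$, take their disjoint union and put all of $P_x$ below all of $P_y$ whenever $x<y$. If the posets are labeled, labels in the same block are compared as in that block, and labels in different blocks as in $Q$.
\end{definition}

Substitution into a two-element poset gives the disjoint union $P+P'$ or the ordinal sum $P\oplus P'$. The posets built from single points by these two operations are called \emph{series-parallel}. They are exactly the posets with no induced copy of the poset $\sN$ on $\{a,b,c,d\}$ with relations $a<c$, $a<d$, $b<d$ \cite{vtl}. Wagner \cite{wa1} proved that $W_P$ is real-rooted if $P$ is series-parallel and its labeling is \emph{compatible}, meaning that it arises from the same substitutions. This covers natural labelings, since $W_P$ depends only on which covers are strict.

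Our purpose is to show that Wagner's theorem is an exact boundary. A \emph{tree} is a poset whose Hasse diagram is a tree.

\begin{theorem}\label{th:dense}
The zeros of $W_T$, where $T$ ranges over the naturally labeled trees with at most five leaves and maximum degree three, are dense in $\CC$.

Consequently, let $\mathscr C$ be a class of finite posets closed under induced subposets and substitution, and label its members naturally. Either all members of $\mathscr C$ are series-parallel and their descent polynomials are real-rooted, or the zeros of these polynomials are dense in $\CC$.
\end{theorem}

Each tree in the proof consists of two series-parallel trees joined by one edge. Br\"and\'en's examples also have this form, but their labelings are not natural. We know of no earlier counterexample among naturally labeled trees.

The next theorem shows that the obstruction cannot be repaired by placing it inside a larger poset. A poset is \emph{bounded} if it has a least element and a different greatest element. A \emph{subdivision} of it is obtained by replacing edges of its Hasse diagram by paths. A \emph{series-parallel network} is a directed graph with one source and one sink that is built from single edges by series and parallel connections.

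\begin{theorem}\label{th:class}
Let $Q$ be a finite poset.
\begin{itemize}
\item[(i)] Consider the naturally labeled posets obtained by substituting a chain or an antichain for each element of $Q$. Their descent polynomials are all real-rooted if and only if $Q$ is series-parallel.
\item[(ii)] Suppose that $Q$ is bounded, and consider all labelings of all its subdivisions. Their descent polynomials are all real-rooted if and only if the Hasse diagram of $Q$ is a series-parallel network.
\end{itemize}
In both cases, if the condition on $Q$ fails, then every positive real number is a limit of non-real zeros of these polynomials.
\end{theorem}

The ``if'' parts follow from Wagner's work, and the converses are new. The hypothesis on the labeling in his theorem is also necessary.

\begin{theorem}\label{th:label}
There is a labeled series-parallel poset whose descent polynomial has non-real zeros.
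\end{theorem}

Section~2 proves Theorem~\ref{th:dense} by obtaining the error function as a limit of descent polynomials. Its role is similar to the one it plays for partial sums of the exponential series \cite{nr}, and the density statement is modeled on Sokal's theorem for chromatic polynomials \cite{so}. Section~3 proves Theorem~\ref{th:class}, using the principle of Yang and Lee \cite{yl} that a non-analytic growth rate forces zeros to accumulate. Section~4 contains the construction for Theorem~\ref{th:label}. In Section~5 we show that the central limit theorem, which real-rootedness would imply, fails for trees. None of these results settles the weaker conjecture that the coefficients of $W_P$ are unimodal.

\section{Bridge trees}
We shall use the classical identity (see \cite{st0})
\begin{equation}\label{eq:shuffle}
\sum_{m\ge0}\binom{m+p-r}{p}\binom{m+q-s}{q}t^m
=\frac{\sum_k\binom{p-r+s}{k-r}\binom{q-s+r}{k-s}t^k}{(1-t)^{p+q+1}},
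\end{equation}
where $0\le r\le p$ and $0\le s\le q$. Write $D_{p,q}(t)$ for the case $r=s=0$. If $C_n$ is the naturally labeled $n$-element chain, then $D_{p,q}=F_{C_p+C_q}$. In this section all labelings are natural, square roots are principal, and
$$
H=\{\rho\in\CC:\re\rho>0,\ \rho\ne1\}.
$$

\begin{lemma}\label{le:two}
For fixed $k\ge0$ and $n\to\infty$, locally uniformly for $\rho\in H$,
$$
D_{n+k,n}(\rho^2)\sim\frac{(1-\rho)^{-2n-k-1}}{2\sqrt{\pi n\rho}}.
$$
\end{lemma}
\begin{proof}
By \eqref{eq:shuffle}, the numerator of $D_{n+k,n}(\rho^2)$ is
$$
\frac1{2\pi}\int_{-\pi}^{\pi}(1+\rho e^{i\varphi})^k(1+\rho^2+2\rho\cos\varphi)^n\,d\varphi.
$$
The modulus of $1+\rho^2+2\rho\cos\varphi$ is convex in $\cos\varphi$, and $|1+\rho|>|1-\rho|$. So it is maximal only at $\varphi=0$. Near that point the expression equals $(1+\rho)^2(1-c\varphi^2+O(\varphi^4))$, where $c=\rho/(1+\rho)^2$ has positive real part. Laplace's method gives $(1+\rho)^{2n+k+1}/(2\sqrt{\pi n\rho})$, and we divide by $(1-\rho^2)^{2n+k+1}$.
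\end{proof}

\begin{definition}
For posets $A,A',B,B'$, the \emph{bridge} $[A,A';B,B']$ is obtained from
$(A\oplus\{a\}\oplus A')+(B\oplus\{b\}\oplus B')$ by adding the cover $a\lessdot b$.
\end{definition}

We classify the $P$-partitions of a bridge $P$ by their values $i$ at $a$ and $i+r$ at $b$, and write $m=i+r+l$. This gives
\begin{equation}\label{eq:bridge}
F_P(t)=\sum_{i,r,l\ge0}\Omega_A(i)\,\Omega_B(i+r)\,\Omega_{A'}(r+l)\,\Omega_{B'}(l)\,t^{i+r+l}.
\end{equation}

\begin{proposition}\label{pr:first}
The series
$$
\Phi_{A,B}(\rho)=\sum_{0\le i\le j}\Omega_A(i)\Omega_B(j)\rho^{i+j}
$$
is a rational function with no poles other than $\pm1$. If $T_n=[A,C_n;B,C_n]$, then $F_{T_n}(\rho^2)/D_{n,n}(\rho^2)\to\Phi_{A,B}(\rho)$ locally uniformly on $H$.
\end{proposition}
\begin{proof}
Since $\Omega_A$ and $\Omega_B$ are polynomials, we can write
$$
\sum_{i\ge0}\Omega_A(i)\Omega_B(i+r)t^i=\sum_{k=0}^{|B|}c_k(t)\binom{r+k}{k},
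$$
where the $c_k$ are rational, independent of $r$, and have no pole except $1$. Hence
$$
\Phi_{A,B}(\rho)=\sum_kc_k(\rho^2)(1-\rho)^{-k-1}.
$$
Now $\sum_{r+l=m}\binom{r+k}{k}\binom{l+n}{n}=\binom{m+n+k+1}{n+k+1}$, so \eqref{eq:bridge} becomes
$$
F_{T_n}(t)=\sum_kc_k(t)D_{n+k+1,n}(t).
$$
This is an identity of rational functions, and Lemma~\ref{le:two} applies to each term.
\end{proof}

Let $Y(M,\ell)=(C_M+C_M)\oplus C_\ell$, so that
$$
F_{Y(M,\ell)}(u)=D_{M,M}(u)(1-u)^{-\ell}.
$$
Fix real numbers $x$ and $y$. For $L\ge1$, let $M,M',\ell,\ell'$ be the nonnegative integers with $MM'=\ell\ell'=0$ and
$$
M'-M=\lfloor2x\sqrt L\rfloor,\qquad \ell'-\ell=\lfloor2(y-x)\sqrt L\rfloor.
$$
Recall that $\erf z=\frac2{\sqrt\pi}\int_0^ze^{-w^2}dw$.

\begin{proposition}\label{pr:second}
Let $A=Y(M,L+\ell)$ and $B=Y(M',L+\ell')$. As $L\to\infty$, locally uniformly on $H$,
$$
\frac{\Phi_{A,B}(\rho)}{F_A(\rho)F_B(\rho)}\longrightarrow\frac{1+\erf(x+y\sqrt\rho)}2.
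$$
\end{proposition}
\begin{proof}
Put $G(v)=F_A(\rho/v)F_B(\rho v)$. This function vanishes at $0$ and $\infty$, so the form $G(v)\,dv/(v-1)$ has no poles on the Riemann sphere except $1$, $\rho$ and $1/\rho$. For $0<\rho<1$ and $1<R<1/\rho$, termwise integration gives
$$
\Phi_{A,B}(\rho)=\frac1{2\pi i}\oint_{|v|=R}\frac{G(v)\,dv}{v-1}
=-\operatorname*{Res}_{v=1/\rho}\frac{G(v)}{v-1}.
$$
The two outer expressions are rational in $\rho$, so they agree on $H$.

From now on $\rho$ lies in a compact subset of $H$, and all estimates are uniform. Set
$$
\zeta=\frac{1-\rho}{1+\rho},\qquad v=\frac{1+i\zeta s}{1-i\zeta s}.
$$
Then $0<|\zeta|<1$, and $v=1,\rho,1/\rho$ correspond to $s=0,i,-i$. Moreover,
$$
\frac{dv}{v-1}=\frac{ds}{s(1-i\zeta s)},\qquad
\frac{(1-\rho)^2}{(1-\rho v)(1-\rho/v)}=\frac{1+\zeta^2s^2}{1+s^2}=:h(s).
$$
Let $\Gamma$ be the real line, indented below $0$ by a semicircle of radius $L^{-1/2}$. The residue theorem yields
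\begin{equation}\label{eq:int}
\frac{\Phi_{A,B}(\rho)}{G(1)}=\frac1{2\pi i}\int_\Gamma h(s)^{L-1}g(s)\,\frac{1+i\zeta s}{1+s^2}\,\frac{ds}s,
\end{equation}
where
$$
g(s)=\frac{F_{Y(M,\ell)}(\rho/v)\,F_{Y(M',\ell')}(\rho v)}{F_{Y(M,\ell)}(\rho)\,F_{Y(M',\ell')}(\rho)}.
$$

Each of $M,M'$ is either always zero or tends to infinity. By Lemma~\ref{le:two}, the denominator of $g$ is therefore nonzero for large $L$ and has modulus $e^{O(\sqrt L)}$. On $\Gamma$, the points $\rho v$ and $\rho/v$ stay away from $1$. The numerator of $D_{M,M}(u)$ is bounded in modulus by $4^M\max(1,|u|)^M$. Thus $|g(s)|\le e^{O(\sqrt L)}$ on $\Gamma$. For real $s$ we also have
\begin{equation}\label{eq:h}
|h(s)|\le1-(1-|\zeta|^2)\frac{s^2}{1+s^2}.
\end{equation}
So for fixed $s_0>0$, the part $|s|>s_0$ of \eqref{eq:int} tends to zero.

For $|s|\le s_0$ with $s_0$ small, we have $\log v=2i\zeta s+O(|s|^3)$, and Lemma~\ref{le:two} gives
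$$
g(s)=\exp\bigl(2i\zeta\delta\sqrt L\,s+O(|s|+\sqrt L\,|s|^2)+o(1)\bigr),
$$
where
$$
\delta=2x\frac{\sqrt\rho}{1-\sqrt\rho}+2(y-x)\frac{\rho}{1-\rho}.
$$
Substitute $s=\sigma/\sqrt L$. By \eqref{eq:h}, the new integrand is bounded by $Ce^{-c|\sigma|^2+C|\sigma|}$ for some $c,C>0$. By dominated convergence, \eqref{eq:int} tends to
$$
\frac1{2\pi i}\int e^{-(1-\zeta^2)\sigma^2+2i\zeta\delta\sigma}\,\frac{d\sigma}\sigma
=\frac12+\frac12\erf\frac{\zeta\delta}{\sqrt{1-\zeta^2}},
$$
where the path passes below $0$. (Both sides equal $1/2$ at $\delta=0$, and their derivatives in $\delta$ agree.) Finally, $\zeta/\sqrt{1-\zeta^2}=(1-\rho)/(2\sqrt\rho)$, so the argument of $\erf$ is $x+y\sqrt\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
The entire function $1+\erf z$ has order two, and its limits along the real axis are $0$ and $2$. It is therefore not the exponential of a polynomial, and by Hadamard's theorem it has a zero $z_0$. This zero is not real.

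Let $t_0$ be non-real and $\rho_0=\sqrt{t_0}\in H$. Since $\sqrt{\rho_0}$ is not real, there are real $x$ and $y\ne0$ with $x+y\sqrt{\rho_0}=z_0$. By Proposition~\ref{pr:second} and Hurwitz's theorem, $\Phi_{A,B}$ has a zero $\rho_1$ as close to $\rho_0$ as we wish when $L$ is large. Fix such an $L$. By Proposition~\ref{pr:first} and Hurwitz's theorem, $W_{T_n}$ has zeros tending to $\rho_1^2$. As $MM'=0$, the poset $T_n$ is a tree with at most five leaves and maximum degree three. This proves the density.

If some member of $\mathscr C$ is not series-parallel, then $\mathscr C$ contains $\sN$. It then contains both two-element posets, and so all series-parallel posets. The tree $T_n$ arises from $\sN$ by substituting $A\oplus C_1$, $B$, $C_n$, $C_{n+1}$ for $a,b,c,d$. Hence $T_n\in\mathscr C$. The other alternative is Wagner's theorem.
\end{proof}

\section{Substitutions and subdivisions}
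When $\sN$ lies inside an arbitrary poset, formula \eqref{eq:bridge} is no longer available. We work instead with growth rates on the positive axis.

\begin{proposition}\label{pr:phase}
Let $A_k$ and $B_k$ be nonempty labeled posets with $O(k)$ elements. Suppose that there are constants $\lambda_k,\mu_k>0$ and real-analytic functions $\alpha,\beta$ on $(0,1)$ such that
$$
\frac1k\log\frac{F_{A_k}(u)}{\lambda_k}\to\alpha(u),\qquad
\frac1k\log\frac{F_{B_k}(u)}{\mu_k}\to\beta(u)\qquad(0<u<1),
$$
and that $\alpha'-\beta'$ changes sign at $u_0$. Let $Q$ be a labeled poset with an induced copy $\{a,b,c,d\}$ of $\sN$. Form $P_k$ by substituting $A_k$ for $a$ and $d$, and $B_k$ for $b$ and $c$. Then for every open disc $\Delta$ centered at $u_0^2$ there is an $\varepsilon>0$ such that $W_{P_k}$ has at least $\varepsilon k$ zeros in $\Delta$ for all large $k$.
\end{proposition}
\begin{proof}
Put $\psi_k(t)=\frac1{2k}\log\bigl(F_{P_k}(t)/(\lambda_k\mu_k)^2\bigr)$. We claim that
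\begin{align}
\lim\psi_k(u^2)&=\alpha(u)+\beta(u)&&\text{if }\alpha'(u)<\beta'(u),\label{eq:eq}\\
\limsup\psi_k(u^2)&<\alpha(u)+\beta(u)&&\text{if }\alpha'(u)>\beta'(u).\label{eq:lt}
\end{align}

Classify the $P_k$-partitions with values in $\{0,\dots,m\}$ by their least and greatest values on each block. There are at most $(m+1)^{2|Q|}$ classes. Let $r_a,r_b,r_c,r_d$ be the differences between these two values on the four special blocks. Each of $r_a+r_c$, $r_a+r_d$, $r_b+r_d$ is at most $m$. For $0<x\le y<1$, it follows that
$$
x^{r_a+r_d}y^{r_b+r_c}=(x/y)^{r_a+r_d}\,y^{r_a+r_c}\,y^{r_b+r_d}\ge(xy)^m.
$$
Applying $\Omega_R(r)\le F_R(w)w^{-r}$ to each special block $R$, we get
$$
\Omega_{P_k}(m)\le(m+1)^{2|Q|}F_{A_k}(x)^2F_{B_k}(y)^2(xy)^{-m}.
$$
So $\limsup\psi_k(t)\le\alpha(x)+\beta(y)$ whenever $t<xy$, and also when $t=xy$ by the continuity of $\alpha$ and $\beta$. The choice $x=y=u$ gives the upper bound in \eqref{eq:eq}. The choice $x=ue^{-\eta}$, $y=ue^{\eta}$ with $\eta>0$ small gives \eqref{eq:lt}.

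Now let $\alpha'(u)<\beta'(u)$. By Chernoff's inequality, the probability distribution $\Omega_{A_k}(i)u^i/F_{A_k}(u)$ is concentrated on $i=k(u\alpha'(u)+o(1))$, and similarly for $B_k$. Hence for large $k$ there are $i\le j$ with
$$
\Omega_{A_k}(i)u^i\ge F_{A_k}(u)/k,\qquad \Omega_{B_k}(j)u^j\ge F_{B_k}(u)/k.
$$
Assign intervals of length $i$ to $a$ and $d$, of length $j$ to $b$ and $c$, and of length $0$ to the other elements of $Q$. Start the intervals of minimal elements at $0$. Start every other interval one unit above the highest interval belonging to a smaller element. The lengths along a chain of $Q$ add up to at most $i+j$, so all intervals lie in $[0,i+j+|Q|]$. Filling the blocks independently gives
$$
\Omega_{P_k}(i+j+|Q|)\ge\Omega_{A_k}(i)^2\,\Omega_{B_k}(j)^2.
$$
Thus $F_{P_k}(u^2)\ge u^{2|Q|}k^{-4}F_{A_k}(u)^2F_{B_k}(u)^2$, and \eqref{eq:eq} follows.

Suppose that, along a subsequence, $W_{P_k}$ has $o(k)$ zeros in $\Delta$. Write $W_{P_k}=U_kV_k$, where $U_k$ is monic and has exactly these zeros. The $L^1$-norm of $\log|t-z|$ on the real diameter of $\Delta$ is bounded for $z\in\Delta$. So $k^{-1}\log|U_k|\to0$ in $L^1$, and almost everywhere along a further subsequence. Since $\deg V_k=O(k)$, the harmonic functions $k^{-1}\log|V_k(t)/V_k(u_0^2)|$ are uniformly bounded on compact subsets of $\Delta$, and a subsequence converges to a harmonic function.

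Therefore, along a subsequence and for suitable constants $\nu_k$, the functions $\psi_k-\nu_k$ converge almost everywhere near $u_0^2$ to a real-analytic function. On one side of $u_0^2$, formula \eqref{eq:eq} applies. It shows that $\nu_k$ converges and that the real-analytic limit of $\psi_k$ is $\alpha(\sqrt t)+\beta(\sqrt t)$. This then holds on both sides, contrary to \eqref{eq:lt}.
\end{proof}

We apply this to three kinds of blocks. Write $u=e^{-\theta}$ and fix $\kappa>0$.
$$
\begin{array}{l|c|c}
\text{block}&\text{limit }\phi(u)&u\phi'(u)\\ \hline
\text{antichain of size }k&-\log\theta&1/\theta\\
\text{weak chain of size }\lceil\kappa k\rceil&-\kappa\log(1-u)&\kappa/(e^\theta-1)\\
\text{strict chain of size }\lceil\kappa k\rceil&\kappa\log\bigl(u/(1-u)\bigr)&\kappa/(1-e^{-\theta})
\end{array}
$$
For the antichain the normalizing constant is $k!$, and one compares $\sum_m(m+1)^ku^m$ with Euler's integral. For the chains it is $1$, and one uses \eqref{eq:F}. Note also that $W_P$ has no positive zeros, and that reversing the order of all labels replaces $W_P(t)$ by $t^{|P|-1}W_P(1/t)$.

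\begin{proof}[Proof of Theorem~\ref{th:class}(i)]
If $Q$ is series-parallel, so are all the posets in question, and Wagner's theorem applies. Otherwise $Q$ contains $\sN$. Label $Q$ naturally, and take an antichain for $A_k$ and a weak chain for $B_k$. The function $(e^\theta-1)/\theta$ is strictly monotone, so a suitable $\kappa$ puts the sign change at any given $u_0\in(0,1)$. By Proposition~\ref{pr:phase}, non-real zeros accumulate at every point of $(0,1)$.

After the labels are reversed, $B_k$ is a strict chain. Since $(1-e^{-\theta})/\theta$ is also strictly monotone, the same conclusion holds for the reversed labelings. So the zeros for the natural labelings accumulate at every point of $(1,\infty)$, and hence at $1$ as well.
\end{proof}

For part (ii) we use Wagner's theorem on Hadamard products \cite{wa2}: if $f$ and $g$ are real polynomials and the numerators of $\sum_{m\ge0}f(m)t^m$ and $\sum_{m\ge0}g(m)t^m$ have only real nonpositive zeros, then so does the numerator of $\sum_{m\ge0}f(m)g(m)t^m$.

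\begin{proof}[Proof of Theorem~\ref{th:class}(ii)]
Let $P$ be a bounded labeled poset. The coefficient of $t^m$ in
\begin{equation}\label{eq:net}
W_P(t)/(1-t)^{|P|-1}
\end{equation}
counts the $P$-partitions with value $0$ at the least element and $m$ at the greatest. A series connection multiplies the series \eqref{eq:net}, and a parallel connection takes their Hadamard product. In a parallel connection both parts have the same source and sink. If the source has the smaller label, then $\deg W_P\le|P|-2$ for each part, so the coefficients of \eqref{eq:net} are polynomial in $m$. If the source has the larger label, both series are divisible by $t$, and the same is true after this division. In either case Wagner's theorem applies. Subdivisions of series-parallel networks are again such networks, so the ``if'' part follows by induction.

For the converse, let $E$ be the set of edges of an acyclic directed graph with one source and one sink. Put $e<e'$ if some directed path uses $e$ and later $e'$. If $E=E_1+E_2$, then all edges at a given inner vertex lie in the same part, so the graph is a parallel connection. If $E=E_1\oplus E_2$, then the maximal edges of $E_1$ and the minimal edges of $E_2$ all meet at one vertex, so the graph is a series connection. By induction, the graph is a series-parallel network whenever the poset $E$ is series-parallel.

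Thus, if the Hasse diagram of $Q$ is not a series-parallel network, four of its edges form a copy of $\sN$. Insert a new element on each of them. These elements form an induced copy of $\sN$, and substituting chains for them gives a subdivision of $Q$. Take for $A_k$ a strict chain of size $k$ and for $B_k$ a weak chain of size $\lceil k/u_0\rceil$. Then
$$
u\alpha'(u)-u\beta'(u)=\frac{1-u/u_0}{1-u}
$$
changes sign at $u_0$. Proposition~\ref{pr:phase} and reversal of the labels finish the proof.
\end{proof}

\section{Labelings of series-parallel posets}
For $0\le j\le p$, let $\gamma_j(u)=\sum_\pi u^{\des(\pi y)}$. Here $\pi$ runs over the permutations of $p$ distinct letters, and $y$ is a further letter that is smaller than exactly $j$ of them. By \eqref{eq:F},
\begin{equation}\label{eq:gamma}
\sum_{m\ge0}(m+1)^{p-j}m^ju^m=\frac{\gamma_j(u)}{(1-u)^{p+1}}.
\end{equation}
Reversing the order on the letters shows that $u^p\gamma_j(1/u)=\gamma_{p-j}(u)$.

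\begin{definition}
Let $p\ge3$ and $n>p$. Take antichains $A,B,A',B'$ of size $p$ and chains $X,Y,X',Y'$ of size $n-p$. Put $P_{n,p}=R\oplus R'$, where
$$
R=(X\oplus A)+(Y\oplus B),\qquad R'=(A'\oplus X')+(B'\oplus Y').
$$
The chains $X,X'$ are weak and $Y,Y'$ are strict. The labels of $X$ and $Y'$ are negative, and those of $X'$ and $Y$ exceed $4p$. The labels $1,\dots,4p$ go to the antichains in the order given by the word
\begin{equation}\label{eq:word}
B'\;B\;A'\;(B')^{p-2}\;A^{p-1}\;(A')^{p-1}\;B^{p-1}\;B'\;A.
\end{equation}
\end{definition}

The underlying poset of $P_{n,p}$ is series-parallel. Put
$$
\epsilon=(1+t)/2,\qquad g_{i,j}=\gamma_i(\epsilon)\,\gamma_j(\epsilon/t).
$$

\begin{lemma}\label{le:S}
For fixed $p$ and $n\to\infty$, the function $(1-t)W_{P_{n,p}}(t)/\bigl(\binom{2n}nt^n\bigr)^2$ converges locally uniformly on $t\ne0$ to
\begin{align*}
S_p(t)={}&(g_{p,1}-g_{p,0})\,g_{0,p-1}+(g_{1,1}-g_{p,1})\,g_{1,1}\\
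&+(g_{1,p}-g_{1,1})\,g_{p,1}+(g_{0,p}-g_{1,p})\,g_{p,0}.
\end{align*}
\end{lemma}
\begin{proof}
For $0<y<4p+1$, with $y$ not a label of the poset concerned, put
$$
U_y=\sum_{\pi\in\LE(R)}t^{\des(\pi y)},\qquad V_y=\sum_{\pi\in\LE(R')}t^{\des(y\pi)}.
$$
The difference $U_{b+1/2}-U_{b-1/2}$ is $1-t$ times the descent enumerator of the extensions of $R$ that end with the label $b$. Hence
\begin{equation}\label{eq:sum}
(1-t)W_{P_{n,p}}(t)=\sum_{b\in A\cup B}(U_{b+1/2}-U_{b-1/2})\,V_b.
\end{equation}

The coefficient of $t^m$ in $U_y/(1-t)^{2n+1}$ counts the $R$-partitions with values in $\{0,\dots,m\}$ that are less than $m$ at each maximal element with label above $y$. This number is a product over the two components of $R$. Suppose that $i$ labels of $A$ are above $y$ and $j$ labels of $B$ are below $y$. The two components then have the generating functions
$$
\frac{\gamma_i(t)}{(1-t)^{n+1}}\qquad\text{and}\qquad
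\frac{t^{n-p}\gamma_{p-j}(t)}{(1-t)^{n+1}}=\frac{t^n\gamma_j(1/t)}{(1-t)^{n+1}}.
$$
By \eqref{eq:shuffle}, a pair of monomials $t^r$ and $t^{n-s}$ in their numerators contributes
$$
t^{n-s}\sum_l\binom{r+s}l\binom{2n-r-s}{n-l}t^l
$$
to $U_y$. After division by $\binom{2n}nt^n$, this tends to $\epsilon^r(\epsilon/t)^s$. So $U_y/\bigl(\binom{2n}nt^n\bigr)\to g_{i,j}$. In the same way $V_y/\bigl(\binom{2n}nt^n\bigr)\to g_{i',j'}$, where $i'$ labels of $A'$ are below $y$ and $j'$ labels of $B'$ are above $y$.

As $y$ increases, we start from $(i,j)=(p,0)$ and $(i',j')=(0,p)$. The four runs of unprimed letters in \eqref{eq:word} move $(i,j)$ to $(p,1)$, $(1,1)$, $(1,p)$ and $(0,p)$. During these runs, $(i',j')$ equals $(0,p-1)$, $(1,1)$, $(p,1)$ and $(p,0)$. The sum \eqref{eq:sum} telescopes on each run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:label}]
By \eqref{eq:gamma}, we have $\gamma_0(0)=1$, and for $j\ge1$ the lowest term of $\gamma_j$ is $2^{p-j}u$. The coefficient of $u^r$ in $\gamma_j$ lies between $0$ and $(r+1)^p$, and $(r+1)^p\le3^p2^{(r-2)p}$ for $r\ge2$. So for $u=O(4^{-p})$ and $p\to\infty$,
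$$
\gamma_0(u)=1+o(1),\qquad \gamma_j(u)=2^{p-j}u\,(1+o(1))\quad(1\le j\le p).
$$
Put $\epsilon=4^{-p}z$, so that $t=2\epsilon-1\to-1$. Locally uniformly in $z$, we find
$$
\frac{g_{p,0}}\epsilon\to1,\quad\frac{g_{0,p}}\epsilon\to-1,\quad
\frac{g_{0,p-1}}\epsilon\to-2,\quad\frac{g_{1,1}}\epsilon\to-\frac z4,
$$
while $g_{p,1}/\epsilon$ and $g_{1,p}/\epsilon$ tend to $0$. Therefore
$$
S_p(t)/\epsilon^2\longrightarrow2+\frac{z^2}{16}+0-1=1+\frac{z^2}{16}.
$$
The limit vanishes at $z=\pm4i$. By Hurwitz's theorem, $S_p$ has a non-real zero for large $p$. For such a $p$, Lemma~\ref{le:S} and Hurwitz's theorem give a non-real zero of $W_{P_{n,p}}$ for all large $n$.
\end{proof}

\section{Descents of caterpillars}
If $W_P$ is real-rooted, the descent number of a random linear extension is a sum of independent Bernoulli variables. It is then close to normal as soon as its variance is large. Bridges lack even this property. Let $A_n$ be the $n$-element antichain, and let $K_n$ be the naturally labeled caterpillar $[A_n,C_n;C_n,A_n]$.

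\begin{theorem}\label{th:law}
Let $\pi$ be uniformly distributed on $\LE(K_n)$, and let $Z,Z'$ be independent standard normal variables. Then, in distribution,
$$
\frac{\des\pi-3n/2}{\sqrt n}\longrightarrow\frac{|Z|}4+\sqrt{\frac{11}{48}}\,Z'.
$$
\end{theorem}
\begin{proof}
Let $E_n=W_{A_n}$ be the Eulerian polynomial. Recall that $E_n(t)/n!$ is the generating function of a sum of independent Bernoulli variables, with mean $(n-1)/2$ and variance $(n+1)/12$ for $n\ge2$. For $0<\rho<1$, let $I$ and $J$ be independent, with probabilities proportional to $(i+1)^n\rho^i$ and $\binom{j+n}n\rho^j$. Put $p_r=\Pr(J-I=r)$. By \eqref{eq:F} and \eqref{eq:bridge},
\begin{equation}\label{eq:K}
W_{K_n}(\rho^2)=(1+\rho)^{4n+3}E_n(\rho)^2\,\frac1{1-\rho}\sum_{r\ge0}p_r^2.
\end{equation}

Take $\rho=e^{-s/(2\sqrt n)}$, where $s>0$ is bounded and may depend on $n$. The variable $J$ is a sum of $n+1$ independent geometric variables. The variable $I$ is such a sum plus an independent variable with generating function $E_n(\rho t)/E_n(\rho)$, which has mean $n/2+O(\sqrt n)$ and variance $O(n)$. By Lyapunov's theorem, $J-I$ is asymptotically normal with center $-n/2$ and standard deviation
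$$
\sigma=\frac{\sqrt{2n}}{1-\rho}\sim\frac{2\sqrt2\,n}s.
$$
The sequence $(p_r)$ is log-concave, being a convolution of log-concave sequences. Hence it satisfies the local limit theorem \cite{be}: $\sigma p_r$ differs from the standard normal density at $(r+n/2)/\sigma$ by $o(1)$, uniformly in $r$. It follows that
$$
\frac1{1-\rho}\sum_{r\ge0}p_r^2\sim\frac{\Pr(Z>s/4)}{2\sqrt{2\pi n}}.
$$
This holds uniformly for bounded $s>0$, so letting $s\to0$ in \eqref{eq:K} also gives the asymptotics of $W_{K_n}(1)$. For fixed $s$,
$$
\Bigl(\frac{1+\rho}2\Bigr)^{4n+3}\Bigl(\frac{E_n(\rho)}{n!}\Bigr)^2\sim e^{-3s\sqrt n/2+7s^2/48}.
$$
We conclude that, for every $s>0$,
$$
e^{3s\sqrt n/2}\,\frac{W_{K_n}(e^{-s/\sqrt n})}{W_{K_n}(1)}\longrightarrow2e^{7s^2/48}\Pr(Z>s/4).
$$
The right-hand side is the Laplace transform of the claimed limit. Convergence of Laplace transforms on an open interval to that of a probability distribution implies convergence in distribution \cite{mrs}.
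\end{proof}

The trees in Theorem~\ref{th:dense} have vertices of degree three, while zigzags have real-rooted descent polynomials \cite{al,to}. The case between them is not decided by our methods.

\begin{problem}
Is $W_P$ real-rooted for every naturally labeled poset whose Hasse diagram is a path?
\end{problem}

\begin{thebibliography}{99}
\bibitem{al} P. Alexandersson, Real-rooted Eulerian polynomials from permutations, words, and paths, arXiv:2609.07325.
\bibitem{be} E. A. Bender, Central and local limit theorems applied to asymptotic enumeration, J. Combin. Theory Ser. A 15 (1973), 91--111.
\bibitem{bra} P. Br\"and\'en, Counterexamples to the Neggers-Stanley conjecture, Electron. Res. Announc. Amer. Math. Soc. 10 (2004), 155--158.
\bibitem{bj} B. Braun and A. Jal, Order polytopes of generalized snake posets are $h^*$-real-rooted, arXiv:2607.00922.
\bibitem{br} F. Brenti, Unimodal, log-concave and P\'olya frequency sequences in combinatorics, Mem. Amer. Math. Soc. 81 (1989), no. 413.
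\bibitem{cf} Y. Cao and H. Fu, Real-rooted Ehrhart $h^*$-polynomials of crown posets and wheel and whirl matroids, arXiv:2610.40496.
\bibitem{glz} I. M. Gessel, Z. Lin and J. Zeng, Jacobi-Stirling polynomials and $P$-partitions, European J. Combin. 33 (2012), 1987--2000.
\bibitem{mw} S.-M. Ma and M.-X. Wang, Binomial expansions of Jacobi-Stirling numbers and real-rootedness of Jacobi-Stirling descent polynomials, arXiv:2610.03111.
\bibitem{mrs} A. Mukherjea, M. Rao and S. Suen, A note on moment generating functions, Statist. Probab. Lett. 76 (2006), 1185--1189.
\bibitem{ne} J. Neggers, Representations of finite partially ordered sets, J. Combin. Inform. System Sci. 3 (1978), 113--133.
\bibitem{nr} D. J. Newman and T. J. Rivlin, The zeros of the partial sums of the exponential function, J. Approx. Theory 5 (1972), 405--412.
\bibitem{so} A. D. Sokal, Chromatic roots are dense in the whole complex plane, Combin. Probab. Comput. 13 (2004), 221--261.
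\bibitem{st0} R. P. Stanley, Ordered structures and partitions, Mem. Amer. Math. Soc. 119 (1972).
\bibitem{ste} J. R. Stembridge, Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge, Trans. Amer. Math. Soc. 359 (2007), 1115--1128.
\bibitem{to} E. Torres, Real-rootedness and log-concavity of zigzag Eulerian polynomials, arXiv:2611.22110.
\bibitem{vtl} J. Valdes, R. E. Tarjan and E. L. Lawler, The recognition of series parallel digraphs, SIAM J. Comput. 11 (1982), 298--313.
\bibitem{wa1} D. G. Wagner, Enumeration of functions from posets to chains, European J. Combin. 13 (1992), 313--324.
\bibitem{wa2} D. G. Wagner, Total positivity of Hadamard products, J. Math. Anal. Appl. 163 (1992), 459--483.
\bibitem{yl} C. N. Yang and T. D. Lee, Statistical theory of equations of state and phase transitions. I, Phys. Rev. 87 (1952), 404--409.
\end{thebibliography}

\end{document}
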